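\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cx}{\mathfrak c}
\newcommand{\di}{\mathsf d}
\newcommand{\dsf}{\mathsf d_{SF}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{On the cone types and geodesic normal forms\\ of groups of polynomial growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

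\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Gamma$ be a group of polynomial growth which is not virtually abelian. We show that, for every finite generating set,
\begin{enumerate}
\item[(i)] the number of cone types in the ball of radius $n$ grows at least linearly. Hence the geodesic words do not form a regular language, and the falsification by fellow traveller property fails;
\item[(ii)] there is no regular geodesic normal form, under an algebraic assumption satisfied by free nilpotent and unitriangular groups of any step.
\end{enumerate}
The proofs combine Pansu's description of the asymptotic cone, a property of geodesics that survives the blow-down, and the failure of this property in non-commutative sub-Finsler Carnot groups. A similar scheme appears in the work of Magnabosco, Mondino and Rossi on the measure contraction property.
\end{abstract}

\tableofcontents

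\section{Introduction}

Cone types were introduced by Cannon \cite{Cannon} to describe Cayley graphs by a finite amount of data. Given a group $\Gamma$ with a finite symmetric generating set $S$, the cone type of $g\in\Gamma$ records the ways in which a geodesic from the identity to $g$ can be continued. There are finitely many cone types exactly when the geodesic words form a regular language, that is, when a finite automaton recognises them. This is the case for every generating set of a hyperbolic group.

The main sufficient condition for finiteness is the \emph{falsification by fellow traveller property} (FFTP) of Neumann and Shapiro \cite{NS}. It asks that every non-geodesic path be uniformly fellow travelled by a shorter path with the same endpoints, and it also implies that the growth series is rational. Every virtually abelian group has the FFTP for a suitable generating set \cite{NS,AC}. The choice matters: an example of Cannon, reported in \cite{NS}, is a virtually abelian group having infinitely many cone types for another generating set.

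A weaker requirement is the existence of a \emph{regular geodesic normal form}, by which we mean a regular language of geodesic words containing at least one representative of each element. Such languages arise from geodesic automatic structures and from finite complete rewriting systems whose irreducible words are geodesic. We refer to \cite{HRR} for this circle of ideas.

In this paper we ask whether a group of polynomial growth can have these properties without being virtually abelian. By Gromov's theorem \cite{Gromov}, this is a question about virtually nilpotent groups. Shapiro \cite{Shapiro} found infinitely many cone types in the Heisenberg group with its standard generators. Warshall \cite{Warshall} proved that this group has dead ends of unbounded depth for every generating set, which also excludes regularity; see \cite{BB} for the higher Heisenberg groups. The closest earlier work is that of Stoll \cite{Stoll}, on the non-existence of regular geodesic languages in nilpotent groups of step two. To our knowledge, the question has remained open in higher step.

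Two obstacles appear there. Geodesics are not classified, so one cannot argue from their explicit shape. Moreover, dead ends need not exist: if $\Gamma$ is replaced by $\Gamma\times\Z$, with the union of the generating sets, then every geodesic can be continued forever.

Our first main result (Theorem \ref{thm:cones}) answers the question for cone types in full, and in a quantitative form. We write $\kappa_S(n)$ for the number of cone types of elements of length at most $n$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated group of polynomial growth which is not virtually abelian, and let $S$ be any finite symmetric generating set. Then there is $c>0$ such that
\[
\kappa_S(n)\geq cn,\qquad\forall\,n\geq1.
\]
In particular, the language of geodesic words is not regular.
\end{theorem}

\begin{corollary}\label{cor:main}
For a finitely generated group $\Gamma$ of polynomial growth, the following are equivalent:
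\begin{itemize}
\item[i)] $\Gamma$ is virtually abelian;
\item[ii)] $\Gamma$ has the FFTP for some finite generating set;
\item[iii)] $\Gamma$ has finitely many cone types for some finite generating set.
\end{itemize}
The equivalence of i) and ii) holds for all groups of subexponential growth.
\end{corollary}

Let us comment on these statements. No assumption is made on the step, on the torsion or on the generators. The constant $c$ depends on $\Gamma$ and $S$, and our proof does not make it explicit. Corollary \ref{cor:main} joins other recent criteria that single out the virtually abelian groups among those of polynomial growth, such as non-negative Ollivier curvature \cite{BrenaBrue} and the existence of a coarse median \cite{Kim}.

\medskip

Our second main result (Theorem \ref{thm:forms}) concerns normal forms. These are harder to exclude, because a normal form may select just one geodesic for each element.

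\begin{theorem}\label{thm:main2}
Let $\Gamma$ contain, with finite index, a finitely generated, torsion-free, non-abelian nilpotent group $H$. Assume one of the following:
\begin{itemize}
\item[i)] the last non-trivial term of the lower central series of $H$ is cyclic;
\item[ii)] $H$ has first Betti number $2$;
\item[iii)] $H$ is free nilpotent;
\item[iv)] $H=H'\times H''$, where $H'$ is as in i), ii) or iii), and the step of $H''$ does not exceed that of $H'$.
\end{itemize}
Then $\Gamma$ has no regular geodesic normal form, for any finite symmetric generating set.
\end{theorem}

Case i) includes the unitriangular groups $\mathrm{UT}_m(\Z)$, $m\geq3$. All four cases follow from one condition on the graded Lie algebra of $H$, given in Definition \ref{def:indec}. Unlike Theorem \ref{thm:main}, this result does not cover every nilpotent group, and we leave the general case as Conjecture \ref{conj}.

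\paragraph{Strategy of the proofs.}
Our scheme resembles the one used by Magnabosco, Mondino and Rossi \cite{MMR} for the rectifiability of spaces with synthetic Ricci curvature bounds; see also \cite{MR}. They identify a scaling limit with a sub-Finsler Carnot group, pass the hypothesis to the limit, and show that it can only hold there if the group is commutative. For the non-collapsed measure contraction property, the last step has two parts. Firstly, a theorem of Hakavuori and Le Donne \cite{HL} forces a whole family of geodesics to remain minimising in a quotient. Secondly, geodesics of this kind cannot reach the centre of the group.

Here the scaling limit is the asymptotic cone $G$ of $\Gamma$, which is a sub-Finsler Carnot group by Pansu's theorem \cite{Pansu}. Let $V_1,\dots,V_s$ be its layers. We call a geodesic of $G$ \emph{reduced} if, however it is cut into two arcs, each arc remains minimising modulo $[W,V_{s-1}]$, where $W\subset V_1$ is spanned by the directions of the other arc (Definition \ref{def:reduced}). We show in Proposition \ref{prop:stable} that geodesic words accepted by small automata blow down to reduced geodesics.

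The reason is that a cycle of the automaton can be repeated at will, producing an arbitrarily long periodic stretch inside a geodesic. Conjugating this stretch by a bounded element moves the endpoint by a large amount in the top layer, at a bounded cost. This way of correcting top-layer errors is borrowed from the regularity theory of sub-Riemannian geodesics \cite{LM,HL}. In \cite{MMR} the long stretches come from a blow-up, while here they come from the automaton.

The obstruction in the limit is the following result, see Theorem \ref{thm:carnot}.

\begin{theorem}\label{thm:main3}
In every non-commutative sub-Finsler Carnot group there is $z\in V_s\setminus\{0\}$ with the following property: every geodesic from the identity to $z$ has a cyclic rotation which is not reduced.
\end{theorem}

The set of all geodesic words contains the cyclic rotations of the words we need, so this gives Theorem \ref{thm:main}. A normal form need not contain them. For Theorem \ref{thm:main2} we prove instead that certain central elements are not reached by any reduced geodesic (Theorem \ref{thm:carnot2}).

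\paragraph{Structure of the paper.}
Section \ref{sec:prelim} collects what we need on automata, Carnot groups and asymptotic cones. In Section \ref{sec:cones} we study blow-downs of geodesic words and prove Theorem \ref{thm:main3}, Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:forms} contains the proof of Theorem \ref{thm:main2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cone types and automata}

Let $\Gamma$ be a group with identity $e$ and a finite symmetric generating set $S$. We denote by $|g|$ the word length and by $\di(g,g')=|g^{-1}g'|$ the word metric. A word $w$ in $S$ has length $\ell(w)$ and represents $\bar w\in\Gamma$. It is \emph{geodesic} if $|\bar w|=\ell(w)$. The \emph{cone type} of $g\in\Gamma$ is the set of words
\[
\mathcal C(g):=\{u:\ |g\bar u|=|g|+\ell(u)\}.
\]
An \emph{automaton} is a finite directed graph with edges labelled by $S$, an initial vertex and a set of final vertices. It accepts the labels of the walks from the initial vertex to a final one. A language is \emph{regular} if it is the set of words accepted by an automaton. By the Myhill--Nerode theorem, the language of all geodesic words is regular if and only if $\kappa_S$ is bounded.

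The next notion, modelled on the automatic complexity of Shallit and Wang \cite{SW}, lets us treat cone types and normal forms together.

\begin{definition}
The \emph{complexity} $\cx(w)$ of a geodesic word $w$ is the least number of vertices of an automaton which accepts $w$ and accepts only geodesic words.
\end{definition}

Clearly $\cx$ is bounded on every regular language of geodesic words.

\begin{lemma}\label{lem:complexity}
Every geodesic word $w$ satisfies $\cx(w)\leq\kappa_S(\ell(w))$.
\end{lemma}

\begin{proof}
Write $w=a_1\cdots a_L$ and let $\mathcal C_i$ be the cone type of the element $a_1\cdots a_i$, for $0\leq i\leq L$. Take the distinct sets $\mathcal C_i$ as vertices, with $\mathcal C_0$ initial and $\mathcal C_L$ final. For each $i\geq1$, draw an edge from $\mathcal C_{i-1}$ to $\mathcal C_i$ labelled $a_i$. This automaton accepts $w$. If $\mathcal C(g)=\mathcal C_{i-1}$, then $|ga_i|=|g|+1$ and
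\[
\mathcal C(ga_i)=\{u:\ a_iu\in\mathcal C(g)\}=\mathcal C_i.
\]
By induction, every walk starting at $\mathcal C_0$ has a geodesic label.
\end{proof}

\subsection{Sub-Finsler Carnot groups}

A Carnot group $G$ of step $s$ is a simply connected Lie group with Lie algebra $\g=V_1\oplus\dots\oplus V_s$, where $[V_1,V_j]=V_{j+1}$, $V_s\neq\{0\}$ and $V_{s+1}=\{0\}$. We identify $G$ with $\g$ through the exponential map and denote the product by $*$. Thus the identity is $0$, the inverse of $x$ is $-x$, and
\[
x*X=X*x=x+X,\qquad\forall\,x\in G,\ X\in V_s.
\]
Let $\pi:\g\to V_1$ be the projection, and let $\delta_\lambda$ be the dilation acting on $V_j$ by the factor $\lambda^j$.

A norm on $V_1$ determines a left-invariant distance $\dsf$, obtained by minimising the length of horizontal curves. It induces the usual topology and has compact balls. The function $N(x):=\dsf(0,x)$ satisfies $N(\delta_\lambda x)=\lambda N(x)$ for $\lambda>0$. Curves that are Lipschitz for $\dsf$ are horizontal. Geodesics are always length minimising and parametrised with unit speed. See \cite{LD} for these facts.

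For a subspace $W\subset V_1$, let $\g(W)$ be the subalgebra it generates. This subalgebra is graded, and for $s\geq2$ its top layer $\g_s(W):=\g(W)\cap V_s$ satisfies
\begin{equation}\label{eq:top}
\g_s(W)\subset[W,V_{s-1}].
\end{equation}
Given a horizontal curve $\gamma$ and an interval $I$ in its domain, set
\[
W_\gamma(I):=\spn\{\pi\gamma(t')-\pi\gamma(t):\ t,t'\in I\},\qquad U_\gamma(I):=[W_\gamma(I),V_{s-1}]\subset V_s.
\]
On $I$, the left-trivialised velocity of $\gamma$ lies in $W_\gamma(I)$ almost everywhere. Therefore
\begin{equation}\label{eq:subgroup}
(-\gamma(t))*\gamma(t')\in\g(W_\gamma(I)),\qquad\forall\,t,t'\in I.
\end{equation}

\subsection{The asymptotic cone of a group of polynomial growth}\label{sec:pansu}

From now on, $\Gamma$ has polynomial growth and is not virtually abelian. By \cite{Gromov}, it has a torsion-free nilpotent normal subgroup $H$ of finite index, whose step $s$ is at least $2$. Fix a set $T\ni e$ of coset representatives, and write each $g\in\Gamma$ as
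\[
g=h(g)\,\tau(g),\qquad h(g)\in H,\ \tau(g)\in T.
\]

Let $\n$ be the Lie algebra of the real Malcev completion of $H$, and let $\log:H\to\n$ be the logarithm. We denote by $H^j$ and $\n^j$ the lower central series, with $H^1=H$ and $\n^1=\n$. The set $\log H^j$ spans $\n^j$. Choose subspaces $V_j$ with $\n^j=V_j\oplus\n^{j+1}$, so that $V_s=\n^s$, and define $\pi$ and $\delta_\lambda$ as above. The graded bracket
\[
[X,Y]_\infty:=\lim_{\lambda\to\infty}\delta_{1/\lambda}[\delta_\lambda X,\delta_\lambda Y]
\]
turns $\n$ into the Lie algebra $\g$ of a Carnot group $G$ of step $s$. The two brackets agree on $\n^{s-1}\times\n$, which is the only place where we compare them, so we drop the subscript.

We shall use three standard facts. The map $\pi\circ\log:H\to V_1$ is a homomorphism. The subgroup $H^s$ is central in $H$, and $\log H^s$ is a lattice in $V_s$. Finally, with the convention $[y,h]=yhy^{-1}h^{-1}$,
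\begin{equation}\label{eq:comm}
\log[y,h]=[\log y,\pi\log h],\qquad yh^my^{-1}=[y,h]^mh^m,\qquad\forall\,y\in H^{s-1},\ h\in H,\ m\geq0.
\end{equation}

\begin{theorem}[Pansu \cite{Pansu}, see also \cite{Breuillard}]\label{thm:pansu}
There is a norm on $V_1$ whose sub-Finsler distance on $G$ satisfies $|h|/N(\log h)\to1$ as $h\to\infty$ in $H$. Here $|h|$ is the word length of $h$ in $(\Gamma,S)$.
\end{theorem}

We equip $G$ with this distance. For $L>0$ and $g\in\Gamma$, put
\[
\Phi_L(g):=\delta_{1/L}\log h(g)\in G.
\]
The distance between $g$ and $h(g)$ is bounded. Moreover, the product of the Malcev completion, conjugated by $\delta_{1/L}$, converges to $*$ locally uniformly as $L\to\infty$. Hence Theorem \ref{thm:pansu} gives, for $L_n\to\infty$,
\begin{equation}\label{eq:pansu}
\Phi_{L_n}(g_n)\to x,\quad\Phi_{L_n}(g_n')\to x'\qquad\Longrightarrow\qquad\frac{\di(g_n,g_n')}{L_n}\to\dsf(x,x').
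\end{equation}
Note also that
\begin{equation}\label{eq:central}
\Phi_L(cg)=\Phi_L(g)+L^{-s}\log c,\qquad\forall\,c\in H^s,\ g\in\Gamma.
\end{equation}

\section{Cone types of groups of polynomial growth}\label{sec:cones}

In this section we prove the first main result. Along the way we establish the stability property that is also used in Section \ref{sec:forms}.

\subsection{Blow-down of paths}

A \emph{path} in $\Gamma$ is a map $\sigma:\{0,\dots,L\}\to\Gamma$ with $\sigma(i)=\sigma(i-1)a_i$ and $a_i\in S$. Its \emph{label} is the word $a_1\cdots a_L$.

\begin{definition}
Let $L_n\to\infty$ be integers and let $b\in\{1,2\}$. A sequence of paths $\sigma_n:\{0,\dots,bL_n\}\to\Gamma$ \emph{blows down} to $\gamma:[0,b]\to G$ if $\Phi_{L_n}(\sigma_n(i_n))\to\gamma(t)$ whenever $i_n/L_n\to t$.
\end{definition}

\begin{lemma}\label{lem:blowdown}
If $\sigma_n(0)\in T$ for all $n$, then a subsequence of $(\sigma_n)$ blows down to a $1$-Lipschitz curve $\gamma$ with $\gamma(0)=0$.
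\end{lemma}

\begin{proof}
By Theorem \ref{thm:pansu}, all the points $\Phi_{L_n}(\sigma_n(i))$ lie in one compact set. Along a subsequence, $\Phi_{L_n}(\sigma_n(\lfloor tL_n\rfloor))$ converges to a point $\gamma(t)$ for every rational $t\in[0,b]$. By \eqref{eq:pansu}, the map $\gamma$ is $1$-Lipschitz, so it extends to $[0,b]$. Suppose now that $i_n/L_n\to t$, and let $x$ be a limit point of $\Phi_{L_n}(\sigma_n(i_n))$. Again by \eqref{eq:pansu}, $\dsf(x,\gamma(t'))\leq|t-t'|$ for every rational $t'$. Hence $x=\gamma(t)$.
\end{proof}

\subsection{Reduced geodesics}

\begin{definition}\label{def:reduced}
Let $G$ be a sub-Finsler Carnot group of step $s\geq2$. A geodesic $\gamma:[0,1]\to G$ is \emph{reduced} if, for every $t\in[0,1]$,
\begin{align}
\dsf(\gamma(t),\gamma(1)+X)&\geq1-t,&&\forall\,X\in U_\gamma([0,t]),\label{eq:red1}\\
\dsf(\gamma(0),\gamma(t)+X)&\geq t,&&\forall\,X\in U_\gamma([t,1]).\label{eq:red2}
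\end{align}
\end{definition}

For instance, \eqref{eq:red1} says that $\gamma|_{[t,1]}$ projects to a geodesic of the same length in $G/U_\gamma([0,t])$.

\begin{prop}\label{prop:stable}
Let $\sigma_n:\{0,\dots,L_n\}\to\Gamma$ be paths with geodesic labels $w_n$, blowing down to $\gamma:[0,1]\to G$. If $\cx(w_n)/L_n\to0$, then $\gamma$ is a reduced geodesic.
\end{prop}

\begin{proof}
By \eqref{eq:pansu}, $\gamma$ is a geodesic. We omit the index $n$, and all asymptotic notation refers to $n\to\infty$. Fix $t\in[0,1]$ and set $i:=\lfloor tL\rfloor$. We treat \eqref{eq:red1} and \eqref{eq:red2} together. Let $(I,J)$ be one of the two pairs
\[
\big([0,t],\{0,\dots,i\}\big),\qquad\big([t,1],\{i,\dots,L\}\big),
\]
and fix $X\in U_\gamma(I)$.

Let $A$ be an automaton with $\cx(w)$ vertices which accepts $w$ and only geodesic words, and let $q_0,\dots,q_L$ be a walk accepting $w$. We define a graph $\hat A$ which also keeps track of cosets. Its vertices are the pairs $(q,\tau)$, with $q$ a vertex of $A$ and $\tau\in T$, so their number is $M=o(L)$. For every edge $q\to q'$ of $A$ labelled $a$ and every $\tau\in T$, it has an edge $(q,\tau)\to(q',\tau(\tau a))$ labelled $a$. To this edge we assign the \emph{weight} $\pi\log h(\tau a)\in V_1$. Weights range over a finite set independent of $n$.

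The vertices $p_j:=(q_j,\tau(\sigma(j)))$ form a walk in $\hat A$. Since $h(ga)=h(g)\,h(\tau(g)a)$, the total weight of $p_j,\dots,p_{j'}$ is
\begin{equation}\label{eq:weight}
\pi\log h(\sigma(j'))-\pi\log h(\sigma(j)).
\end{equation}
For the same reason, a closed walk based at $(q,\tau)$ with label $u$ defines an element $\tau\bar u\tau^{-1}\in H$, and its weight is $\pi\log(\tau\bar u\tau^{-1})$.

\medskip
\noindent\textbf{Claim 1.} There are a finite set $Y\subset H^{s-1}$ and an integer $p$, both independent of $n$, with the following property. For each $n$ we can find at most $p$ closed walks in $\hat A$, with labels $u_l$ and base points $p_{j_l}=(q_{j_l},\tau_l)$ where $j_l\in J$, together with $y_l\in Y$ and integers $m_l\geq0$, such that
\begin{equation}\label{eq:c}
c:=\prod_l[y_l,h_l]^{m_l}\in H^s,\qquad h_l:=\tau_l\bar u_l\tau_l^{-1},
\end{equation}
satisfies $L^{-s}\log c\to X$.
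\medskip

The set $\log H^{s-1}$ is symmetric and spans $\n^{s-1}$. Hence $X$ is a finite sum of terms
\[
X'=\lambda\,[\log y,\ \pi\gamma(t'')-\pi\gamma(t')],\qquad\lambda\geq0,\quad y\in H^{s-1},\quad t'\leq t''\text{ in }I.
\]
As $\log$ is additive on $H^s$, it is enough to treat one such term. Consider the walk $p_j$ for $\lfloor t'L\rfloor\leq j\leq\lfloor t''L\rfloor$, and note that these indices belong to $J$. By \eqref{eq:weight}, its weight is $L(\pi\gamma(t'')-\pi\gamma(t'))+o(L)$.

Erasing cycles one at a time, we split the edges of this walk into simple cycles and a remainder of fewer than $M$ edges. Each cycle has at most $M$ edges and passes through some $p_j$ with $j\in J$, which we take as its base point. By Carath\'eodory's theorem for convex cones, the sum of the weights of the cycles is a non-negative combination of at most $\dim V_1$ of them. Since the remainder has weight $O(M)=o(L)$, we get
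\[
\sum_l\beta_l\,\pi\log h_l=L\big(\pi\gamma(t'')-\pi\gamma(t')\big)+o(L),\qquad\beta_l\geq0,
\]
with at most $\dim V_1$ terms and $\pi\log h_l=O(M)$. Set $m_l:=\lfloor\lambda\beta_lL^{s-1}\rfloor$. By \eqref{eq:comm},
\[
\log\prod_l[y,h_l]^{m_l}=\lambda L^{s-1}\Big[\log y,\ \sum_l\beta_l\,\pi\log h_l\Big]+O(M)=L^sX'+o(L^s).
\]
This proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} There is a constant $C$, independent of $n$, such that
\[
\di(c\,\sigma(i),\sigma(L))\geq L-i-C\quad\text{if }I=[0,t],\qquad\di(\sigma(0),c^{-1}\sigma(i))\geq i-C\quad\text{if }I=[t,1].
\]

Let $w'$ be obtained from $w$ by inserting, for each $l$, the block $u_l^{m_l}$ after the first $j_l$ letters of $w$. Blocks with the same $j_l$ are inserted in any fixed order. Each block labels a closed walk at $q_{j_l}$, so $A$ accepts $w'$. Thus $w'$ is a geodesic word of length $L+\Lambda$, where $\Lambda:=\sum_lm_l\ell(u_l)$.

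Let $v_l$ be a shortest word representing $\tau_l^{-1}y_l\tau_l$. Let $w''$ be obtained from $w'$ by replacing each block $u_l^{m_l}$ with $v_lu_l^{m_l}v_l^{-1}$. This adds at most $C$ letters, with $C$ depending only on $p$, $Y$ and $T$.

We compare the paths starting at $\sigma(0)$ with labels $w$, $w'$ and $w''$. At a vertex $k\tau_l$ with $k\in H$, reading $u_l^{m_l}$ leads to $kh_l^{m_l}\tau_l$. So the insertion of this block multiplies all later vertices on the left by one element of $H$, and leaves their cosets unchanged. In particular, the path labelled $w'$ ends at $P\sigma(L)$ for some $P\in H$, and
\begin{equation}\label{eq:pumped}
\di(\sigma(0),P\sigma(L))=L+\Lambda.
\end{equation}
Reading $v_lu_l^{m_l}v_l^{-1}$ at the same vertex leads instead to
\[
k\,y_lh_l^{m_l}y_l^{-1}\tau_l=[y_l,h_l]^{m_l}\,kh_l^{m_l}\tau_l,
\]
by \eqref{eq:comm} and the centrality of $H^s$ in $H$. Consequently, once all blocks have been read, the path labelled $w''$ differs from the one labelled $w'$ by left multiplication by $c$.

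Suppose that $I=[0,t]$. All the blocks are inserted before the $(i+1)$-th letter of $w$, so the path labelled $w''$ reaches $cP\sigma(i)$ in at most $i+\Lambda+C$ steps. Since $c$ commutes with $P$, \eqref{eq:pumped} gives
\[
L+\Lambda\leq i+\Lambda+C+\di(cP\sigma(i),P\sigma(L))=i+\Lambda+C+\di(c\,\sigma(i),\sigma(L)).
\]
Suppose that $I=[t,1]$. All the blocks are inserted after the $i$-th letter of $w$, so the path labelled $w''$ goes from $\sigma(i)$ to $cP\sigma(L)$ in at most $L-i+\Lambda+C$ steps. Translating it by $c^{-1}$ and using \eqref{eq:pumped}, we get
\[
L+\Lambda\leq\di(\sigma(0),c^{-1}\sigma(i))+L-i+\Lambda+C.
\]
This proves Claim 2.

\medskip
By \eqref{eq:central} and Claim 1, $\Phi_L(c^{\pm1}\sigma(i))\to\gamma(t)\pm X$. Divide the inequalities of Claim 2 by $L$ and apply \eqref{eq:pansu}. Since $X$ is central in $G$, we obtain \eqref{eq:red1} and \eqref{eq:red2}, respectively, with $-X$ in place of $X$. As $U_\gamma(I)$ is a linear subspace, the proof is complete.
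\end{proof}

\subsection{Linear growth of the number of cone types}

Let $z\in V_s$ satisfy $N(z)=1$, and let $\gamma:[0,1]\to G$ be a geodesic from $0$ to $z$. We extend $\gamma$ to $[0,2]$ by $\gamma(t+1):=\gamma(t)+z$. The \emph{cyclic rotations} of $\gamma$ are the curves $\gamma(t_0+\cdot\,):[0,1]\to G$, for $t_0\in[0,1]$. They are geodesics, because they are $1$-Lipschitz and their endpoints differ by $z$.

\begin{theorem}\label{thm:carnot}
Let $G$ be a sub-Finsler Carnot group of step $s\geq2$. There is $z\in V_s$, with $N(z)=1$, such that every geodesic from $0$ to $z$ has a cyclic rotation which is not reduced.
\end{theorem}

\begin{proof}
Fix a scalar product on $V_s$, with norm $\|\cdot\|$. Among the points of the compact set $\{z\in V_s:N(z)=1\}$, choose $z$ with the least norm. By homogeneity,
\begin{equation}\label{eq:extremal}
N(z')\leq\big(\|z'\|/\|z\|\big)^{1/s},\qquad\forall\,z'\in V_s.
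\end{equation}
Define the subspace
\[
W_z:=\{v\in V_1:\ [v,V_{s-1}]\perp z\}.
\]
Assume by contradiction that $\gamma$ is a geodesic from $0$ to $z$ whose cyclic rotations are all reduced.

\medskip
\noindent\textbf{Claim 1.} The projection $\pi\gamma([0,1])$ is contained in $W_z$.
\medskip

Otherwise, $t_0:=\max\{t\in[0,1]:\pi\gamma([0,t])\subset W_z\}$ is smaller than $1$. For every $\varepsilon\in(0,1)$, the subspace $W_\gamma([t_0,t_0+\varepsilon])$ is then not contained in $W_z$. These subspaces decrease as $\varepsilon\downarrow0$, so they all coincide with one subspace $W$ when $\varepsilon$ is small. Since $W\not\subset W_z$, the space $U:=[W,V_{s-1}]$ is not orthogonal to $z$.

Let $X$ be the orthogonal projection of $z$ onto $U$. Then $\|z-X\|<\|z\|$, and \eqref{eq:extremal} gives $\theta:=N(z-X)<1$. The number $\theta$ does not depend on $\varepsilon$. We apply \eqref{eq:red1} to the rotation $\gamma(t_0+\cdot\,)$ at time $\varepsilon$, with the vector $-X\in U$. Its final point is $\gamma(t_0)+z$, so
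\[
1-\varepsilon\leq\dsf\big(\gamma(t_0+\varepsilon),\gamma(t_0)+z-X\big)\leq\varepsilon+\theta.
\]
This is false for small $\varepsilon$, and Claim 1 follows.

\medskip
\noindent\textbf{Claim 2.} No horizontal curve from $0$ to $z$ has projection contained in $W_z$.
\medskip

For such a curve, \eqref{eq:subgroup} and \eqref{eq:top} would give $z\in\g_s(W_z)\subset[W_z,V_{s-1}]$. The last space is orthogonal to $z$, and $z\neq0$. This proves Claim 2, which contradicts Claim 1.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:cones}
Let $\Gamma$ be a finitely generated group of polynomial growth which is not virtually abelian. For every finite symmetric generating set $S$ there is $c>0$ such that $\kappa_S(n)\geq cn$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Since $\kappa_S\geq1$, it suffices to show that $\liminf\kappa_S(n)/n>0$. Assume by contradiction that $\kappa_S(R_n)/R_n\to0$ for some integers $R_n\to\infty$. Let $H$, $T$ and $G$ be as in Section \ref{sec:pansu}, and let $z\in V_s$ be given by Theorem \ref{thm:carnot}.

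As $\log H^s$ is a lattice in $V_s$, there are $z_n\in H^s$ with $(R_n/2)^{-s}\log z_n\to z$. By \eqref{eq:pansu}, $|z_n|=R_n/2+o(R_n)$. Since $z_n$ is central in $H$, for every $g\in\Gamma$ we have
\[
\di(g,z_ng)=|\tau(g)^{-1}z_n\tau(g)|=|z_n|+O(1).
\]
Hence $L_n:=\min_{g\in\Gamma}\di(g,z_ng)$ is attained at some $\tau_n\in T$. Moreover, $L_n=R_n/2+o(R_n)$, and so $L_n^{-s}\log z_n\to z$.

Let $\sigma_n$ be a path of length $L_n$ from $\tau_n$ to $z_n\tau_n$, and extend it to $\{0,\dots,2L_n\}$ by $\sigma_n(i+L_n):=z_n\sigma_n(i)$. Every subpath of length $L_n$ joins some $g$ to $z_ng$, so its label is geodesic by the minimality of $L_n$. For large $n$, Lemma \ref{lem:complexity} bounds the complexity of this label by
\[
\kappa_S(L_n)\leq\kappa_S(R_n)=o(L_n).
\]

By Lemma \ref{lem:blowdown}, along a subsequence the paths $\sigma_n$ blow down to a curve $\gamma:[0,2]\to G$ with $\gamma(0)=0$. By \eqref{eq:central}, $\gamma(t+1)=\gamma(t)+z$ for $t\in[0,1]$. Given $t_0\in[0,1]$, the subpaths $\sigma_n(\lfloor t_0L_n\rfloor+\cdot\,)$ of length $L_n$ blow down to $\gamma(t_0+\cdot\,)$. This curve is a reduced geodesic by Proposition \ref{prop:stable}. Thus $\gamma|_{[0,1]}$ is a geodesic from $0$ to $z$ with all its cyclic rotations reduced, against Theorem \ref{thm:carnot}.
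\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The implications i)\,$\Rightarrow$\,ii)\,$\Rightarrow$\,iii) are in \cite{NS}; see also \cite{AC} for the first one. The implication iii)\,$\Rightarrow$\,i) is Theorem \ref{thm:cones}. If $\Gamma$ has the FFTP and subexponential growth, then its growth series is rational by \cite{NS} and has radius of convergence at least $1$. Its coefficients are therefore polynomially bounded, and the previous case applies.
\end{proof}

\begin{remark}[On the role of the rotations]
A single rotation would not suffice for the proof of Claim 1 in Theorem \ref{thm:carnot}. A geodesic to $z$ may begin and end with long arcs in directions of $W_z$, and repeating those gives no way to reduce $\|z\|$. An extreme instance is a direct factor $\R$ with the $\ell^1$ sum of the norms. Its direction lies in $W_z$ and prolongs every geodesic. The same type of product appears in \cite{MMR}, where it shows that an argument based only on prolonging geodesics cannot work.
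\end{remark}

\section{Regular geodesic normal forms}\label{sec:forms}

In this last section we prove the second main result. Proposition \ref{prop:stable} still applies, but now only one geodesic per element is available. We make up for this by choosing the central element through an algebraic condition.

\begin{definition}\label{def:indec}
Let $\g$ be the Lie algebra of a Carnot group of step $s\geq2$. An element $z\in V_s\setminus\{0\}$ is \emph{indecomposable} if, for all subspaces $W_1,W_2\subset V_1$,
\[
z\in\g_s(W_1)+\g_s(W_2)\qquad\Longrightarrow\qquad z\in[W_1,V_{s-1}]\ \text{ or }\ z\in[W_2,V_{s-1}].
\]
\end{definition}

\begin{lemma}\label{lem:examples}
The algebra $\g$ has an indecomposable element in each of the following cases:
\begin{itemize}
\item[i)] $\dim V_s=1$;
\item[ii)] $\dim V_1=2$;
\item[iii)] $\g$ is free nilpotent;
\item[iv)] $\g=\g'\oplus\g''$ as graded Lie algebras, where $\g'$ has step $s$ and an indecomposable element.
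\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $0\neq z\in\g_s(W_1)+\g_s(W_2)$, so that $\g_s(W_i)\neq\{0\}$ for some $i$. In case i), this gives $\g_s(W_i)=V_s$. In case ii), it gives $W_i=V_1$. In both cases $[W_i,V_{s-1}]=V_s$, so every non-zero $z\in V_s$ is indecomposable.

In case iii), let $x,y$ be two elements of a basis of $V_1$ and take $z:=\ad_x^{s-1}y$. We view $V_s$ inside $V_1^{\otimes s}$, so that $\g_s(W)\subset W^{\otimes s}$ and
\[
z=\sum_{j=0}^{s-1}(-1)^j\binom{s-1}{j}\,x^{\otimes(s-1-j)}\otimes y\otimes x^{\otimes j}.
\]
Assume that $z\notin[W_i,V_{s-1}]$ for $i=1,2$. Given linear functionals $f_i$ vanishing on $W_i$, contraction of the first two tensor factors with $f_1\otimes f_2$ annihilates $\g_s(W_1)+\g_s(W_2)$. It is enough to choose them so that $z$ is not annihilated.

If $s\geq3$, note that $x\notin W_i$, and choose $f_1(x)=f_2(x)=1$. In the contraction of $z$, the basis tensor $x^{\otimes(s-3)}\otimes y$ has coefficient $1$. If $s=2$, note that $W_i\cap\spn\{x,y\}=\{0\}$, and choose $f_1(x)=f_2(y)=1$ and $f_1(y)=f_2(x)=0$. Then $z$ contracts to $1$.

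In case iv), let $z$ be indecomposable in $\g'$ and let $\rho:\g\to\g'$ be the projection. If $z\in\g_s(W_1)+\g_s(W_2)$, then $z\in\g'_s(\rho W_1)+\g'_s(\rho W_2)$. Hence, for some $i$,
\[
z\in[\rho W_i,V'_{s-1}]=[W_i,V'_{s-1}]\subset[W_i,V_{s-1}].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:carnot2}
Let $G$ be a sub-Finsler Carnot group of step $s\geq2$, and let $z\in V_s$ be indecomposable, with $N(z)=1$. Then no geodesic from $0$ to $z$ is reduced.
\end{theorem}

\begin{proof}
Assume by contradiction that $\gamma:[0,1]\to G$ is such a geodesic. Set $W_1:=W_\gamma([0,\frac12])$ and $W_2:=W_\gamma([\frac12,1])$.

\medskip
\noindent\textbf{Claim 1.} The element $z$ belongs to neither $[W_1,V_{s-1}]$ nor $[W_2,V_{s-1}]$.
\medskip

The subspaces $W_\gamma([0,t])$ increase with $t$, so they are constant for $t<\frac12$ close to $\frac12$. By the continuity of $\gamma$, this constant value is $W_1$. If $z\in[W_1,V_{s-1}]$, we may apply \eqref{eq:red1} at such a time $t$, with $X=-z$. It gives
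\[
1-t\leq\dsf(\gamma(t),0)=t,
\]
which is false. Similarly, $W_\gamma([t,1])=W_2$ for $t>\frac12$ close to $\frac12$. If $z\in[W_2,V_{s-1}]$, then \eqref{eq:red2} gives
\[
t\leq\dsf(0,\gamma(t)-z)=\dsf(z,\gamma(t))=1-t,
\]
which is false as well.

\medskip
\noindent\textbf{Claim 2.} It holds that $z\in\g_s(W_1)+\g_s(W_2)$.
\medskip

Let $x:=\gamma(\frac12)$, and let $x_s$ be its component in $V_s$. By \eqref{eq:subgroup}, we have $x\in\g(W_1)$ and $z-x=(-x)*z\in\g(W_2)$. Both subalgebras are graded, so $x_s\in\g_s(W_1)$ and $z-x_s\in\g_s(W_2)$.

\medskip
The two claims together contradict the indecomposability of $z$.
\end{proof}

\begin{theorem}\label{thm:forms}
Let $\Gamma$ be a finitely generated group of polynomial growth which is not virtually abelian. Assume that the Lie algebra of its asymptotic cone has an indecomposable element. Then, for every finite symmetric generating set, $\Gamma$ has no regular geodesic normal form.
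\end{theorem}

\begin{proof}
Indecomposability is invariant under multiplication by non-zero scalars, so there is an indecomposable $z$ with $N(z)=1$. Choose $z_n\in H^s$ with $n^{-s}\log z_n\to z$. By \eqref{eq:pansu}, $L_n:=|z_n|=n+o(n)$.

If a regular geodesic normal form exists, it contains words $w_n$ representing $z_n$, and $\cx(w_n)$ is bounded. By Lemma \ref{lem:blowdown}, along a subsequence the paths starting at $e$ with labels $w_n$ blow down to a curve from $0$ to $z$. By Proposition \ref{prop:stable}, this curve is a reduced geodesic. This contradicts Theorem \ref{thm:carnot2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Replacing $H$ by its normal core in $\Gamma$ does not change the Malcev completion. The first Betti number of $H$ is $\dim V_1$, and the rank of $H^s$ is $\dim V_s$. The graded Lie algebra of a free nilpotent group is free nilpotent, and that of a direct product is the direct sum. Thus Lemma \ref{lem:examples} and Theorem \ref{thm:forms} apply.
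\end{proof}

\begin{remark}[On the assumption of Theorem \ref{thm:forms}]
Indecomposable elements do not always exist. Take the direct sum of three Heisenberg algebras, with centres spanned by $z_1,z_2,z_3$, and divide by $z_1+z_2+z_3$. The top layer is a plane containing the three distinct lines $\R z_i$. Every non-zero $z$ in this plane avoids two of the lines. The first layers of the two corresponding summands then violate Definition \ref{def:indec}. So Theorem \ref{thm:forms} does not contain the step-two theory of \cite{Stoll}. Theorem \ref{thm:cones} has no such restriction.
\end{remark}

We expect the assumption to be unnecessary, but we have not been able to remove it.

\begin{conj}\label{conj}
A group of polynomial growth which has a regular geodesic normal form is virtually abelian.
\end{conj}

By Lemma \ref{lem:blowdown} and Proposition \ref{prop:stable}, it would be enough to show that every non-commutative sub-Finsler Carnot group has a point of its unit sphere that no reduced geodesic from the identity reaches.

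\begin{thebibliography}{MMR25}
\footnotesize

\bibitem[AC16]{AC} Y.~Antol\'{\i}n and L.~Ciobanu. Finite generating sets of relatively hyperbolic groups and applications to geodesic languages. \emph{Trans. Amer. Math. Soc.} 368, 2016.

\bibitem[BaBo]{BB} P.~A.~Bagnoud and C.~Bodart. Dead ends and rationality of complete growth series. arXiv preprint.

\bibitem[BB26]{BrenaBrue} C.~Brena and E.~Bru\`e. Ollivier--Ricci curvature on groups of polynomial growth. arXiv:2608.14232, 2026.

\bibitem[Bre14]{Breuillard} E.~Breuillard. Geometry of locally compact groups of polynomial growth and shape of large balls. \emph{Groups Geom. Dyn.} 8, 2014.

\bibitem[Can84]{Cannon} J.~W.~Cannon. The combinatorial structure of cocompact discrete hyperbolic groups. \emph{Geom. Dedicata} 16, 1984.

\bibitem[Gro81]{Gromov} M.~Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES} 53, 1981.

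\bibitem[HL23]{HL} E.~Hakavuori and E.~Le~Donne. Blowups and blowdowns of geodesics in Carnot groups. \emph{J. Differential Geom.} 123, 2023.

\bibitem[HRR17]{HRR} D.~F.~Holt, S.~Rees and C.~E.~R\"over. \emph{Groups, languages and automata}. London Math. Soc. Student Texts 88, Cambridge University Press, 2017.

\bibitem[Kim26]{Kim} H.~Kim. Coarse median property of virtually nilpotent groups. arXiv:2606.02284, 2026.

\bibitem[LD17]{LD} E.~Le~Donne. A primer on Carnot groups: homogenous groups, Carnot--Carath\'eodory spaces, and regularity of their isometries. \emph{Anal. Geom. Metr. Spaces} 5, 2017.

\bibitem[LM08]{LM} G.~P.~Leonardi and R.~Monti. End-point equations and regularity of sub-Riemannian geodesics. \emph{Geom. Funct. Anal.} 18, 2008.

\bibitem[MMR25]{MMR} M.~Magnabosco, A.~Mondino and T.~Rossi. On the rectifiability of $\mathsf{CD}(K,N)$ and $\mathsf{MCP}(K,N)$ spaces with unique tangents. arXiv preprint, 2025.

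\bibitem[MR26]{MR} M.~Magnabosco and T.~Rossi. Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition. arXiv:2612.07494, 2026.

\bibitem[NS95]{NS} W.~D.~Neumann and M.~Shapiro. Automatic structures, rational growth, and geometrically finite hyperbolic groups. \emph{Invent. Math.} 120, 1995.

\bibitem[Pan83]{Pansu} P.~Pansu. Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es. \emph{Ergodic Theory Dynam. Systems} 3, 1983.

\bibitem[SW01]{SW} J.~Shallit and M.-W.~Wang. Automatic complexity of strings. \emph{J. Autom. Lang. Comb.} 6, 2001.

\bibitem[Sha89]{Shapiro} M.~Shapiro. A geometric approach to the almost convexity and growth of some nilpotent groups. \emph{Math. Ann.} 285, 1989.

\bibitem[Sto95]{Stoll} M.~Stoll. Regular geodesic languages for 2-step nilpotent groups. In \emph{Combinatorial and geometric group theory (Edinburgh, 1993)}, London Math. Soc. Lecture Note Ser. 204, 1995.

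\bibitem[War10]{Warshall} A.~D.~Warshall. Deep pockets in lattices and other groups. \emph{Trans. Amer. Math. Soc.} 362, 2010.

\end{thebibliography}
\end{document}
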